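\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\operatorname{wt}}

\title{Transversal \texorpdfstring{$CCZ$}{CCZ} Gates and Sublinear
\texorpdfstring{$Z$}{Z}-Stabilizers\\ from Products with a Classical Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Elishco and Tamo \cite{ET26}:
for each fixed \(m\ge 3\) there are explicit CSS codes with transversal \(CCZ\)
gates, length and dimension \(\Theta(N)\), distances
\[
        d_X=\Theta(N),\qquad d_Z=\Theta(N^{1/m}),
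\]
and \(Z\)-stabilizer generators of weight \(O(N^{1/m})\).

The original proof punctures algebraic expander codes. We instead start from one
quantum Reed--Solomon code of length \(\Theta(N^{1/m})\) and take its product
with a classical code \(m-1\) times. The gate is applied only on an information
set of the classical code, so that code needs no multiplicative structure. The
proof uses only linear algebra and univariate polynomials, and the field has size
\(N^{1/m}\). We also derive the prime-field theorem of \cite{ET26} directly.
Starting from the asymptotically good codes of Golowich and Guruswami
\cite{GG24}, the same product removes all logarithmic losses from that theorem.
\end{abstract}

\section{Introduction}

A logical gate is easiest to protect when it can be carried out one coordinate at
a time, and a stabilizer is easiest to measure when it involves few qudits. One
would therefore like quantum codes of large dimension and distance that have both
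a transversal non-Clifford gate, such as \(CCZ\), and low-weight checks.

The first requirement can be met by multiplying polynomials. Krishna and Tillich
\cite{KT19} did this with punctured Reed--Solomon (RS) codes over growing fields.
Golowich and Guruswami \cite{GG24}, Wills, Hsieh, and Yamasaki \cite{WHY24}, and
Nguyen \cite{Ngu24} obtained linear dimension and distance over fixed fields from
algebraic-geometric codes. All of these codes have checks of linear weight.

Product constructions give lighter checks. Golowich and Lin \cite{GL25} reached
polylogarithmic weight, and Golowich, Tamo, and Zhu \cite{GTZ26} constant weight,
with polynomial distance and \(N^{1-\epsilon}\) logical gates. The latter work
also obtains linearly many logical gates, using checks of weight \(N^\epsilon\)
and circuits of depth \(N^\epsilon\). Golowich and Guruswami \cite{GG25} used
products of two quantum RS codes to build subsystem codes with linear dimension
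and distance and gauge checks of weight \(O(\sqrt N)\). A construction of Bafna
and Vyas, as described in \cite[Section~1]{TZ26}, uses tensor products of
punctured RS codes and has sublinear stabilizers of one type. It relies on a
product-expansion conjecture.

Elishco and Tamo \cite{ET26} considered an asymmetric regime. For any fixed
\(m\ge3\), their main theorem gives codes with transversal \(CCZ\), constant rate
and linear \(X\)-distance, whose \(Z\)-distance and \(Z\)-check weight are of
order \(N^{1/m}\). Their proof takes as input the rate and distance bounds for
the algebraic expander codes of Kopparty and Tamo \cite{KT26}. It then refines
the puncturing theorem of \cite{GG24}, bounds the weight of dual codewords
outside the punctured set, and glues pairs of local checks to restore locality
after puncturing. The purpose of this paper is to prove the same theorem without
these four steps.

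\paragraph{Beyond the Direct Sum.}
Our starting point is a comparison made in \cite[Section~4.3]{ET26} and credited
there to Golowich. A direct sum of quantum RS codes of length \(\Theta(N^{1/m})\)
has every required property except linear \(X\)-distance. We repair this one
defect by appending parity blocks. Write the blocks as the columns of a matrix,
and encode each row with a systematic classical code. This multiplies \(d_X\) by
at least the classical distance and leaves \(d_Z\) unchanged. The original
columns are still present, so the diagonal gate \(CCZ\) is applied to them exactly
as before. Every \(Z\)-check lies in a single row or column. Doing this \(m-1\)
times, with rows of length \(N^{1/m}\), proves the theorem.

The ingredients are known. The code just described is a gauge-fixed subsystem
product in the sense of Zeng and Pryadko \cite{ZP20}, who computed the distances
of such products when one factor is classical. It is a close relative of the
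distance-balancing constructions of Hastings \cite{Has17} and of Evra, Kaufman,
and Z\'emor \cite{EKZ20}. Jochym-O'Connor \cite{JO19} used the transversal gates
of one factor to act on a product code, and Leitch and Kay \cite{LK25} found
transversal phase gates on highly asymmetric product codes. Information sets are
used to isolate logical \(CCZ\) gates in \cite{GTZ26}. Our contribution is the
observation that the product with a classical code already gives the full
parameter profile of \cite{ET26}.

\paragraph{Main Contributions.}
First, Theorem~\ref{thm:main} proves \cite[Theorem~4.7]{ET26} in every
characteristic, including the matching upper bound on \(d_Z\). The field has size
\(N^{1/m}\), whereas the original construction needs at least \(N\) elements.

Second, Theorem~\ref{thm:prime} proves the prime-field statement
\cite[Theorem~5.4]{ET26} by writing field elements in a basis. Neither proof
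depends on any cited result. If one also uses the main theorem of \cite{GG24},
the logarithmic losses disappear (Corollary~\ref{cor:nolog}).

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:product} analyzes the
product, and Section~\ref{sec:rs} deduces the main theorem.
Section~\ref{sec:alphabet} treats fixed fields, and Section~\ref{sec:discussion}
describes the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

Let \(\F\) be a finite field of characteristic \(p\), and let
\([n]=\{1,\ldots,n\}\). We write \(\wt\) for Hamming weight, and take duals with
respect to \(\langle x,y\rangle=\sum_jx_jy_j\). An \([\ell,s,d]\) code is a linear
code of length \(\ell\), dimension \(s\ge1\) and distance \(d\). Every such code
has an \emph{information set}: a set of \(s\) coordinates on which each
assignment of values extends to a unique codeword.

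\subsection{CSS codes}

Our conventions are those of \cite{ET26}. A CSS code of length \(n\) and
dimension \(k\ge1\) consists of subspaces \(Q_X,Q_Z\subseteq\F^n\) with
\(Q_X^\perp\subseteq Q_Z\), together with an encoding isomorphism
\(\F^k\to Q_Z/Q_X^\perp\). It is convenient to record the inverse of the
encoding. We thus specify a code as \(Q=(C,\pi)\), where \(C\subseteq\F^n\) is a
subspace and \(\pi:C\to\F^k\) is a linear surjection. Then \(Q_Z=C\) and
\(Q_X=(\ker\pi)^\perp\), and \(y\in\F^k\) is encoded by the coset \(\pi^{-1}(y)\).
We call \(\pi(c)\) the \emph{label} of \(c\). The distances are
\[
 d_X=\min\{\wt(c):c\in C,\ \pi(c)\ne0\},\qquad
 d_Z=\min\{\wt(z):z\in(\ker\pi)^\perp\setminus C^\perp\},
\]
and the parameters are written \([[n,k,d_X,d_Z]]\).

The code has \emph{\(Z\)-locality \(w\)} if its \(Z\)-stabilizer space \(C^\perp\)
is spanned by vectors of weight at most \(w\). Equivalently, \(C\) is defined by
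linear equations in at most \(w\) coordinates each. Every code of length at most
\(w\) has this property.

Call \(T\subseteq[n]\) \emph{avoidable} if every \(y\in\F^k\) is the label of some
\(c\in C\) with \(c|_T=0\). The next fact is a form of the standard cleaning lemma
\cite{BT09}; a similar argument appears in \cite[Proposition~4.4]{ET26}.

\begin{lemma}[\(Z\)-distance criterion]
\label{lem:avoid}
The smallest size of a set that is not avoidable is \(d_Z\).
\end{lemma}

\begin{proof}
Let \(C_T=\{c\in C:c|_T=0\}\). The set \(T\) is not avoidable exactly when
\(C_T+\ker\pi\ne C\), that is, when some nonzero linear functional on \(C\)
vanishes on both \(C_T\) and \(\ker\pi\). The functionals that vanish on \(C_T\)
are the maps \(c\mapsto\langle z,c\rangle\) with \(z\) supported in \(T\). Such a
map is nonzero and vanishes on \(\ker\pi\) exactly when
\(z\in(\ker\pi)^\perp\setminus C^\perp\).
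\end{proof}

\subsection{Transversal \texorpdfstring{\(CCZ\)}{CCZ}}

\begin{definition}[\cite{GG24,ET26}]
\label{def:ccz}
Three codes \(Q^{(h)}=(C^{(h)},\pi^{(h)})\), \(h=1,2,3\), of common length \(n\)
and dimension \(k\) support transversal \(CCZ\) if there is \(b\in\F^n\) with
\begin{equation}
\label{eq:ccz}
 \sum_{a=1}^k y^{(1)}_ay^{(2)}_ay^{(3)}_a
 =\sum_{j=1}^n b_j\,c^{(1)}_jc^{(2)}_jc^{(3)}_j
\end{equation}
whenever \(c^{(h)}\in C^{(h)}\) has label \(y^{(h)}\) for each \(h\). A single code
\(Q\) supports transversal \(CCZ\) if \((Q,Q,Q)\) does.
\end{definition}

The gate \(CCZ^\beta\) multiplies \(|u,v,w\rangle\) by
\(\omega^{\operatorname{Tr}_{\F/\F_p}(\beta uvw)}\), where \(\omega\) is the
standard primitive \(p\)-th root of unity. So \eqref{eq:ccz} ensures that
\(\bigotimes_jCCZ^{b_j}\) gives each encoded basis state the phase of \(k\)
logical \(CCZ\) gates.

\section{Product theorem for transversal \texorpdfstring{$CCZ$}{CCZ}}
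\label{sec:product}

We now show how to increase the dimension and the \(X\)-distance of a code while
keeping its gate and its \(Z\)-distance.

Let \(Q=(C,\pi)\) be an \([[n,k,d_X,d_Z]]\) code, and let \(D\) be an
\([\ell,s,d]\) code over the same field. Order the coordinates of \(D\) so that
the first \(s\) form an information set. Writing \(M_j\) for the \(j\)-th column
of a matrix \(M\), define \(Q\otimes D=(C',\pi')\) by
\begin{align*}
 C'&=\{M\in\F^{n\times\ell}:\text{all columns of \(M\) lie in \(C\) and all rows
 lie in \(D\)}\},\\
 \pi'(M)&=(\pi(M_1),\ldots,\pi(M_s))\in\F^{ks}.
\end{align*}

\begin{theorem}[Product with a classical code]
\label{thm:product}
The code \(Q\otimes D\) has parameters
\[
        [[\,n\ell,\ ks,\ \ge d\,d_X,\ d_Z\,]].
\]
If \(Q\) has \(Z\)-locality \(w\), then \(Q\otimes D\) has \(Z\)-locality
\(\max\{w,\ell\}\). If three codes support transversal \(CCZ\), then so do their
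products with \(D\).
\end{theorem}

\begin{proof}
Any \(c_1,\ldots,c_s\in C\) are the first \(s\) columns of a unique matrix with
rows in \(D\). Its other columns are linear combinations of \(c_1,\ldots,c_s\), so
this matrix lies in \(C'\). Hence \(\pi'\) is onto, and the dimension is \(ks\).
The space \(C'\) is defined by the equations of \(C\) on each column and those of
\(D\) on each row, which gives the locality.

\emph{The \(X\)-distance.} Let \(M\in C'\) with \(\pi'(M)\ne0\). For each
\(u\in D^\perp\) we have \(\sum_ju_jM_j=0\), and so \(\sum_ju_j\pi(M_j)=0\). Thus
the nonzero matrix with columns \(\pi(M_1),\ldots,\pi(M_\ell)\) has its rows in
\(D\), and therefore has at least \(d\) nonzero columns. Each corresponding column
of \(M\) has weight at least \(d_X\).

\emph{The \(Z\)-distance.} We use Lemma~\ref{lem:avoid}. A set \(T\) of fewer than
\(d_Z\) entries meets fewer than \(d_Z\) rows. We may therefore choose
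\(c_1,\ldots,c_s\in C\) with any prescribed labels, all vanishing on those rows.
The matrix they determine is zero on those rows, so \(T\) is avoidable.
Conversely, a set of size \(d_Z\) that is not avoidable for \(Q\), placed in the
first column, is not avoidable for \(Q\otimes D\).

\emph{The gate.} Add up the identities \eqref{eq:ccz} for the first \(s\) columns.
The result is \eqref{eq:ccz} for the products, with coefficients \(b\) on each of
these columns and \(0\) on the others.
\end{proof}

\section{Instantiating the product theorem with Reed--Solomon codes}
\label{sec:rs}

The quantum factor is the code of Krishna and Tillich \cite{KT19}. We include its
analysis for completeness.

\begin{lemma}[Quantum RS code]
\label{lem:rs}
Let \(q\ge7\) be a prime power and let \(s=\lfloor q/6\rfloor\). There is an
explicit code over \(\F_q\) of length \(q-s\) and dimension \(s\) that supports
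transversal \(CCZ\) and has \(d_X\ge q/2\) and \(q/6<d_Z\le q\).
\end{lemma}

\begin{proof}
Partition \(\F_q\) into a set \(A\) of size \(s\) and a set \(E\) of size \(q-s\).
Put
\[
        C=\{f|_E:f\in\F_q[X],\ \deg f<2s\},\qquad \pi(f|_E)=f|_A .
\]
A nonzero \(f\) of degree less than \(2s\) is nonzero at more than
\(q-3s\ge q/2\) points of \(E\). So \(\pi\) is well defined and \(d_X\ge q/2\). By
interpolation, \(f\) can take any values on \(A\) while vanishing at any \(s\)
given points of \(E\). So \(\pi\) is onto, and Lemma~\ref{lem:avoid} gives
\(d_Z\ge s+1>q/6\). The bound \(d_Z\le q\) holds because the length is less than
\(q\).

Finally, \(\sum_{x\in\F_q}x^i=0\) for \(0\le i<q-1\). A product \(g\) of three
polynomials of degree less than \(2s\) has degree at most \(6s-3<q-1\). Hence
\(\sum_{a\in A}g(a)=-\sum_{e\in E}g(e)\), which is \eqref{eq:ccz} with all
coefficients equal to \(-1\).
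\end{proof}

The main theorem of \cite{ET26} follows.

\begin{theorem}[Main theorem]
\label{thm:main}
Fix an integer \(m\ge3\) and a prime \(p\). For each power \(q\ge7\) of \(p\), put
\(N=q^m\). There is an explicit CSS code over \(\F_q\) with parameters
\[
 [[\,\Theta(N),\ \Theta(N),\ d_X=\Theta(N),\ d_Z=\Theta(N^{1/m})\,]]
\]
that supports transversal \(CCZ\) and has \(Z\)-stabilizer generators of weight at
most \(N^{1/m}\).
\end{theorem}

\begin{proof}
Let \(s=\lfloor q/6\rfloor\), and let \(D\) be the \([q,s,q-s+1]\) RS code of
polynomials of degree less than \(s\) evaluated on \(\F_q\). The code of
Lemma~\ref{lem:rs} has length less than \(q\), and hence \(Z\)-locality \(q\). Take
its product with \(D\) a total of \(m-1\) times. By Theorem~\ref{thm:product}, the
result supports transversal \(CCZ\), has \(Z\)-locality \(q\), and satisfies
\[
 n=(q-s)q^{m-1},\qquad k=s^m,\qquad (q/2)^m\le d_X\le n,\qquad q/6<d_Z\le q .
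 \qedhere
\]
\end{proof}

Concretely, the qudits are indexed by the grid \(E\times\F_q^{m-1}\), and the
\(Z\)-stabilizer generators are the RS parity checks on its axis-parallel lines.
For a set \(S\subseteq\F_q\) of size \(s\), serving as the information set of
\(D\), the coefficient vector is \(-1\) on \(E\times S^{m-1}\) and \(0\) elsewhere.
These data and the label map can be computed in time polynomial in \(N\).

\begin{remark}[The same gate on every coordinate]
Definition~\ref{def:ccz} allows zero coefficients, but they are easy to remove.
Repeat each coordinate \(p-1\) times if its coefficient is \(-1\), and \(p\) times
if it is \(0\). Then \eqref{eq:ccz} holds with all coefficients equal to \(1\). The
length grows by a factor of at most \(p\), the new checks have weight two, \(d_X\)
does not decrease, and \(d_Z\) is unchanged by Lemma~\ref{lem:avoid}.
\end{remark}

\section{Alphabet reduction}
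\label{sec:alphabet}

We give two ways to pass to a fixed field. The first is self-contained. The
second uses \cite{GG24} and loses only constant factors.

\subsection{Expansion in a basis}

We write each symbol in a basis over \(\F_p\), and repeat the digits so that each
term of the expanded triple product has its own coordinate. This is a standard
device; see \cite[Lemmas~3.44 and~3.45]{GL25}. We also restrict the labels, as in
\cite{GG24,ET26}. The case \(t=4\) below is \cite[Theorem~5.4]{ET26}, with the
bound on \(d_X\) improved by a factor of \((\log n)^2\).

\begin{theorem}[Prime fields]
\label{thm:prime}
Fix \(m\ge3\), a prime \(p\), and \(t\in\{3,4\}\). There is an explicit infinite
family of CSS code triples over \(\F_p\) that support transversal \(CCZ\), in which
each code has length \(n\),
\[
 k=\Theta\!\left(\frac{n}{(\log n)^t}\right),\qquad
 d_X=\Omega\!\left(\frac{n}{(\log n)^{t-2}}\right),\qquad
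 d_Z=\Omega\!\left(\frac{n^{1/m}}{(\log n)^{t/m}}\right),
\]
and \(Z\)-locality \(O(n^{1/m}(\log n)^{1-t/m})\).
\end{theorem}

\begin{proof}
Let \(Q=(C,\pi)\) be the code of Theorem~\ref{thm:main} with \(q=p^\kappa\), of
length \(n_0\) and dimension \(k\). Each coordinate of \(\pi(c)\) is a linear
function of at most \(q\) coordinates of \(c\). Indeed, this is trivial for the
code of Lemma~\ref{lem:rs}, and it is preserved by the definition of \(\pi'\).

Fix a basis \(e_1=1,e_2,\ldots,e_\kappa\) of \(\F_q\) over \(\F_p\), and write
\(x=\sum_ix[i]e_i\) with digits \(x[i]\in\F_p\). For \(h=1,2,3\), define an
injective \(\F_p\)-linear map \(\phi_h\) on \(\F_q^{n_0}\) by
\[
 \phi_h(c)_{j,i_1,i_2,i_3}=c_j[i_h],
 \qquad j\in[n_0],\quad i_1,i_2,i_3\in[\kappa].
\]
Let \(Q^{(h)}\) consist of the words \(\phi_h(c)\) with \(c\in C\) and
\(\pi(c)\in\F_p^k\), where \(\phi_h(c)\) has label \(\pi(c)\). It has length
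\(\kappa^3n_0\) and dimension \(k\).

Each digit is repeated \(\kappa^2\) times, so
\(d_X(Q^{(h)})\ge\kappa^2d_X(Q)\). A set of fewer than \(d_Z(Q)\) new coordinates
involves fewer than \(d_Z(Q)\) indices \(j\). Every label has a representative
\(c\) vanishing at these indices, so the set is avoidable. Hence
\(d_Z(Q^{(h)})\ge d_Z(Q)\) by Lemma~\ref{lem:avoid}.

The words of \(Q^{(h)}\) are defined by three kinds of equations over \(\F_p\):
copies of the same digit agree; each equation of \(C\) holds, digit by digit; and
\(\pi(c)_a[i]=0\) for \(a\in[k]\) and \(i\ge2\). The first kind has weight two. The
other two involve at most \(q\) symbols of \(c\). Using one copy of each digit,
they have weight at most \(\kappa q\).

For the gate, take the first digit of both sides of \eqref{eq:ccz} for \(Q\). When
the labels lie in \(\F_p^k\), the left side is unchanged, and we obtain
\[
 \sum_ay^{(1)}_ay^{(2)}_ay^{(3)}_a
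 =\sum_{j,i_1,i_2,i_3}(b_je_{i_1}e_{i_2}e_{i_3})[1]\;
   c^{(1)}_j[i_1]\,c^{(2)}_j[i_2]\,c^{(3)}_j[i_3].
\]
This is \eqref{eq:ccz} for \((Q^{(1)},Q^{(2)},Q^{(3)})\).

If \(t=4\), pad all words with zeros to length \(\kappa^4n_0\). This adds checks of
weight one and does not affect the dimension, the distances or the gate. In both
cases \(n=\Theta(\kappa^tq^m)\), so \(\kappa=\Theta(\log n)\) and
\(q=\Theta(n^{1/m}/(\log n)^{t/m})\). Substituting into \(k=\Theta(q^m)\),
\(d_X=\Omega(\kappa^2q^m)\), \(d_Z=\Omega(q)\) and the locality \(\kappa q\)
completes the proof.
\end{proof}

\subsection{Removing the logarithmic losses}

Theorem~\ref{thm:product} holds over every finite field. We may therefore reduce
the alphabet before taking products, at a stage where there is no locality to
preserve. The following result provides the starting codes.

\begin{theorem}[{\cite[Theorem~1.1]{GG24}}]
\label{thm:GG}
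Over every fixed finite field there are CSS code triples of arbitrarily large
length \(\ell\) that support transversal \(CCZ\), in which each code has dimension
\(\Theta(\ell)\) and both distances \(\Theta(\ell)\).
\end{theorem}

\begin{corollary}
\label{cor:nolog}
Fix \(m\ge3\) and a finite field \(\F\). There is an infinite family of CSS code
triples over \(\F\) that support transversal \(CCZ\), in which each code has
\(Z\)-locality \(n^{1/m}\) and parameters
\[
 [[\,n,\ \Theta(n),\ d_X=\Theta(n),\ d_Z=\Theta(n^{1/m})\,]].
\]
\end{corollary}

\begin{proof}
Take a triple of length \(\ell\) from Theorem~\ref{thm:GG}, and let \((C,\pi)\) be
its first code. Let \(D\) be a linear complement of \(\ker\pi\) in \(C\). Nonzero
words of \(D\) have nonzero labels, so \(D\) is an
\([\ell,\Theta(\ell),\Theta(\ell)]\) code. Apply Theorem~\ref{thm:product} to the
triple \(m-1\) times with this \(D\). The resulting length is \(n=\ell^m\), and the
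stated parameters follow.
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

In the regime of \cite{ET26}, multiplicative structure is needed only at the scale
of \(d_Z\). The rest of the \(X\)-distance can come from any good classical code.
Our codes differ from those of \cite{ET26}, and our argument says nothing about
algebraic expander codes themselves. For example, a coordinate of an algebraic
expander code lies in two local codes, whereas a point of our grid lies on \(m\)
lines. This difference does not enter the statement of either theorem.

The two constructions share the same limitations. Our space \(C\) in
Theorem~\ref{thm:main} is a tensor product of RS codes of constant relative
distance, so its nonzero \(X\)-stabilizers have linear weight. Moreover,
Theorem~\ref{thm:product} never increases \(d_Z\). Elishco and Tamo ask for codes
with transversal \(CCZ\) in which both distances are linear and both stabilizer
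spaces have low-weight generators. The present method does not answer that
question.

\end{document}
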